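\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Se}{\mathbb S}
\newcommand{\TT}{\mathsf T}
\newcommand{\UU}{\mathsf U}
\newcommand{\bd}{\mathsf D^{\mathrm b}}
\newcommand{\kb}{\mathsf K^{\mathrm b}}
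\newcommand{\sing}{\mathsf D^{\mathsf{gr}}_{\mathsf{Sg}}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uExt}{\underline{Ext}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\grproj}{\mathsf{grproj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}

\begin{document}

\title{Tilting objects in singularity categories and height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian AS-regular algebra of dimension $d$ and Gorenstein parameter $\ell$, and let $e$ be an idempotent such that $eAe$ is a Gorenstein isolated singularity. Thibault asked when $\sing(eAe)$ has a tilting object, and found one when the Beilinson algebra of $A$ is levelled Koszul and $eA_0e=k$. We replace these hypotheses by inequalities on the degrees of $\Ext$-groups between simple modules. As a consequence, the theorem of Iyama--Takahashi on quotient singularities extends to all weights satisfying the triangle inequality, a range which is sharp. We also prove that a tilting object forces the relations of a connected commutative Gorenstein ring to have degree at least $2\ell/(d-1)$. This gives pairs $(A,e)$ without a tilting object for all $d\geq3$ and $\ell\geq1$, and exact criteria for several families of quotient singularities.
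\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The graded singularity category
\[
\sing(R)=\bd(\gr R)/\kb(\grproj R)
\]
of a graded Gorenstein algebra $R$ is a model for its stable category of graded Cohen--Macaulay modules \cite{Buc87,Orl09}. When it has a tilting object, these modules can be studied through a finite-dimensional algebra. Many Gorenstein isolated singularities, quotient singularities among them, have the form $R=eAe$ with $A$ AS-regular of dimension $d$ and Gorenstein parameter $\ell$. The precise hypotheses, assumed throughout this introduction, are in Setting~\ref{setting}. The following problem was posed by Thibault \cite{Thi20}.

\begin{question*}
For which pairs $(A,e)$ is there a tilting object in $\sing(eAe)$?
\end{question*}

Amiot--Iyama--Reiten \cite{AIR15} found one when $A$ is Calabi--Yau, $\ell=1$ and $eA_0(1-e)=0$; see also \cite{Ued08}. Iyama--Takahashi \cite{IT13} and Mori--Ueyama \cite{MU16} treated skew-group algebras of Koszul algebras, for which $\ell=d$. Thibault \cite{Thi20} obtained a tilting object when $\ell=2$ and $eA_0(1-e)=(1-e)A_0e=0$. His main theorem gives one when $eA_0e=k$ and the Beilinson algebra $\nabla A$ is levelled Koszul. Later work includes that of Chen--Liu--Zeng \cite{CLZ21} on quotients by a one-dimensional torus, where $\ell=d+1$, and that of Hanihara \cite{Han24} on Veronese subrings of standard graded polynomial rings.

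Call a vertex $v$ of $\nabla A$ \emph{frozen} if it belongs to the idempotent induced by $e$, and write $S_v$ for the simple module at $v$. For a levelled Koszul algebra, $\Ext^p(S_w,S_v)$ vanishes unless $p$ is the difference of the levels of $w$ and $v$. Our first result allows real levels and an error of one, ignores the frozen vertices, and does not need $eA_0e=k$.

\begin{thma}
Suppose that there is a real function $h$ on the non-frozen vertices of $\nabla A$ such that
\[
\Ext^p_{\nabla A}(S_w,S_v)\neq0\quad\Longrightarrow\quad p-1\leq h(w)-h(v)\leq p .
\]
Then $\sing(eAe)$ has a tilting object.
\end{thma}

This contains Thibault's main theorem. It also applies to all pairs with $d=2$, and it extends the theorem of Mori--Ueyama to $N$-Koszul algebras. If the frozen vertices are well placed, the lower bound is not needed.

\begin{thmb}
The category $\sing(eAe)$ has a tilting object in each of the following cases.
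\begin{enumerate}
\item The algebra $eA_0e$ is semisimple, and there are integers $\alpha,\beta\geq0$ with $b:=\alpha+\beta>0$ such that
\begin{gather*}
eA_n(1-e)=0\ \ (n<\alpha),\qquad (1-e)A_ne=0\ \ (n<\beta),\\
eA_ne=0\ \ (0<n<b),
\end{gather*}
and $\Ext^p_{\Gr A}(X,Y(-n))=0$ for $bp<n<\ell$ and all simple $A_0$-modules $X,Y$.
\item Every path of positive length between frozen vertices of $\nabla A$ has degree at least $\ell/2$.
\end{enumerate}
\end{thmb}

For $b=1$, the condition on $\Ext$ holds automatically both when $\ell\leq2$ and when $A$ is Koszul. Thus (1) connects the settings of \cite{AIR15} and \cite{MU16} through all intermediate Gorenstein parameters. The case $\alpha=\beta=1$ covers that of \cite{CLZ21}. By (2), for $\ell\leq2$ it suffices that $eA_0e=k$ and that the quiver of $A_0$ has no oriented cycle through $e$.

For quotient singularities we obtain the following.

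\begin{thmc}
Let $k$ have characteristic zero, and let $S=k[x_1,\dots,x_d]$ have positive weights $a_1\leq\dots\leq a_d$. Let $G\subset SL_d(k)$ be a non-trivial finite group which preserves the weights and acts freely outside the origin. Let $r$ be the greatest common divisor of the degrees occurring in $S^G$. If
\[
a_d\leq\max(a_1+a_2,\ r),
\]
then $\sing(S^G)$ has a tilting object.
\end{thmc}

Equal weights give the theorem of \cite{IT13}. For cyclic $G$, the bound $a_d\leq r$ covers every grading with $S^G$ connected that is obtained by putting the arrows of the McKay quiver in degrees $0$ and $1$. These include the gradings with $1<\ell<d$ in the examples of \cite{Thi20}.

One might now hope that a tilting object always exists, as a silting object does \cite{Thi20}. This is false.

\begin{thmd}
\begin{enumerate}
\item Let $R$ be a noetherian connected graded AS-Gorenstein algebra of dimension $d\geq1$ and parameter $\ell\geq1$. If $\sing(R)$ has a tilting object, then there is a constant $C$ such that
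\[
\Tor_i^R(k,k)_n\neq0\quad\Longrightarrow\quad i\leq \frac{d-1}{\ell}\,n+C .
\]
If moreover $R$ is commutative, then every relation between its minimal generators has degree $\rho$ with $(d-1)\rho\geq2\ell$.
\item For all $d\geq3$ and $\ell\geq1$ there is a pair $(A,e)$ such that $\sing(eAe)$ has no tilting object. If $\ell\geq d$, it can be chosen with $eA_0e=k$, $(1-e)A_0e=0$ and $\nabla A$ Koszul.
\end{enumerate}
\end{thmd}

For instance, the third Veronese subring of $k[x,y,z]$ with weights $(1,1,7)$ is a counterexample. There are also counterexamples with $eA_0e=k$ and $\nabla A$ levelled, so neither ``levelled'' nor ``Koszul'' can simply be deleted from Thibault's theorem. In several families our necessary and sufficient conditions coincide (Corollary~\ref{cor:iff}). In particular, the bound $a_1+a_2$ in Theorem~C is sharp in every even dimension $d\geq4$.

We do not obtain a necessary and sufficient condition for all pairs $(A,e)$. In particular, we do not know whether a tilting object always exists when $eA_0e=k$, the quiver of $A_0$ is acyclic and $3\leq\ell<d$. Theorem~D(1) gives no obstruction in that range.

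Like \cite{Ami13,Thi20}, we start by writing $\sing(eAe)$ as a quotient of $\bd(\nabla A)$. We then shift the summands of Thibault's silting object according to a \emph{height function} and take universal extensions. This step is an adaptation of ideas of Dlab--Ringel \cite{DR92} and Hille--Perling \cite{HP14}. It is closely related to the description of highest weight categories by dual exceptional sequences in \cite{BB26}, although we assume no directedness. The new input is the construction of the heights.

Theorem~D(1) reflects the right exactness of the Nakayama functor. Obstructions of this kind appear in dimension one in \cite{BIY20}, and in the study of the lower Serre dimension in \cite{EL21}. For different, Hodge-theoretic obstructions, see \cite{Gel18}.

\subsection*{Notation}
The field $k$ is algebraically closed, $D=\Hom_k(-,k)$, and modules are right modules. For a finite-dimensional algebra $\Lambda$ we write $\bd(\Lambda)$ for the bounded derived category of finite-dimensional modules. For a set $\Omega$ of objects in a triangulated category, $\Filt\Omega$ is its closure under finite direct sums and extensions, and $\thick\Omega$ is the thick subcategory it generates. We put $\uExt^p(X,Y)=\bigoplus_n\Ext^p_{\Gr}(X,Y(n))$.

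\section{Preliminaries}

\subsection{Tilting objects and frozen vertices}\label{sec:frozen}

An object $T$ of a triangulated category is \emph{tilting} if $\thick T$ is the whole category and $\Hom(T,T[j])=0$ for $j\neq0$. If the category is algebraic and Krull--Schmidt, it is then equivalent to $\kb(\proj\End T)$, with $T$ corresponding to $\End T$ \cite{Kel94}.

Let $\Lambda$ be a finite-dimensional algebra and $f$ an idempotent, such that $\Lambda$ and $f\Lambda f$ have finite global dimension. The \emph{vertices} $v$ index the indecomposable projective modules $P_v=e_v\Lambda$ and their tops $S_v$. A vertex is \emph{frozen} if $P_v\in\add f\Lambda$, and $I$ denotes the set of non-frozen vertices. We write $v\to w$ if there is a non-zero non-invertible map $P_v\to P_w$. A \emph{path} is a chain of such steps; each step can be refined to a path in the quiver of $\Lambda$. Put
\[
\TT=\{X\in\bd(\Lambda)\mid H^*(X)f=0\}=\thick\{S_v\mid v\in I\}.
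\]
The triangles
\[
Xf\lten_{f\Lambda f}f\Lambda\longrightarrow X\longrightarrow\pi X\longrightarrow
\]
define a left adjoint $\pi$ to the inclusion of $\TT$, which induces an equivalence $\bd(\Lambda)/\thick(f\Lambda)\simeq\TT$. For $v\in I$ let $M_v=\pi P_v$. By adjunction,
\begin{equation}\label{eq:adj}
\Hom(M_v,X[j])=H^j(X)e_v\qquad(X\in\TT).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item Every $X\in\TT$ lies in $\Filt\{M_v[j]\mid v\in I,\ \Hom(X,S_v[j])\neq0\}$.
\item If $\Hom(M_v,M_w[-j])\neq0$, then $j\geq0$, and there is a path from $v$ to $w$, possibly trivial, in which at least $j$ steps end at frozen vertices.
\item If $T\in\TT$ is tilting, then $E=\End T$ has finite global dimension and $\TT\simeq\bd(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $P_v$ occurs in degree $-j$ of the minimal projective resolution of $X$ exactly when $\Hom(X,S_v[j])\neq0$. Filter this resolution by its terms and apply $\pi$, which fixes $X$ and kills the frozen projectives.

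(b) A minimal projective resolution of $P_wf$ over $f\Lambda f$ represents $M_w$ by a complex
\[
\cdots\to Q_2\to Q_1\to Q_0=P_w,
\]
with $Q_i\in\add f\Lambda$ in degree $-i$ for $i\geq1$. The differential is radical, and it is non-zero on every indecomposable summand of $Q_i$ for $i\geq1$. By \eqref{eq:adj} we have $j\geq0$ and $\Hom(P_v,Q_j)\neq0$. This settles $j=0$. For $j\geq1$ it gives a path $v\to u_j\to\dots\to u_1\to w$ with $P_{u_i}$ a summand of $Q_i$.

(c) Let $\widehat\TT\subset\mathsf D(\Mod\Lambda)$ consist of the complexes with $H^*(X)f=0$. Formula \eqref{eq:adj} holds for these too, so $\widehat\TT$ is compactly generated by the $M_v$, and hence by $T$. By \cite{Kel94} there is an equivalence $\widehat\TT\simeq\mathsf D(\Mod E)$ restricting to $\TT\simeq\kb(\proj E)$. Let $X$ correspond to a simple $E$-module. As $M_v\in\thick T$, formula \eqref{eq:adj} shows that $H^*(X)$ is finite-dimensional. So $X\in\TT$, and the simple module has finite projective dimension.
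\end{proof}

\subsection{AS-regular algebras and singularity categories}

A noetherian locally finite algebra $A=\bigoplus_{n\geq0}A_n$ is \emph{$d$-AS-Gorenstein of parameter $\ell$} if it has injective dimension $d$ on both sides and, on both sides, $\uExt^p_A(A_0,A)$ is $(DA_0)(\ell)$ for $p=d$ and zero otherwise. It is \emph{$d$-AS-regular} if in addition $\gldim A=d$ and $\gldim A_0<\infty$.

\begin{setting}\label{setting}
The algebra $A$ is $d$-AS-regular of parameter $\ell$, with $d\geq2$ and $\ell\geq1$. The idempotent $e\in A_0$ and the algebra $R=eAe$ satisfy:
\begin{enumerate}[(a)]
\item $A/AeA$ is finite-dimensional;
\item $R$ is $d$-AS-Gorenstein of parameter $\ell$, and $\gldim R_0<\infty$.
\end{enumerate}
\end{setting}

This is the setting of \cite{Thi20}, except that we make explicit the condition on $R_0$ under which Orlov's theorem is available. That condition holds in both main theorems of \cite{Thi20}.

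The Beilinson algebra is $\nabla A=\End_{\Gr A}(\bigoplus_{n=0}^{\ell-1}A(n))$. Let $\tilde e\in\nabla A$ be the projection onto $\bigoplus_n eA(n)$. Then $\tilde e(\nabla A)\tilde e=\nabla R$ is triangular with diagonal entries $R_0$, so it has finite global dimension. We use the following known results.

\begin{theorem}\label{thm:known}
In Setting~\ref{setting} the following hold.
\begin{enumerate}[(a)]
\item {\rm\cite[Section 4]{MM11}} The object $\bigoplus_{n=0}^{\ell-1}A(n)$ is tilting in $\bd(\qgr A)$, with endomorphism algebra $\nabla A$. Moreover $\gldim\nabla A\leq d-1$, and $\Se^{-1}(\nabla A)[d-1]$ is a module, where $\Se$ is the Serre functor of $\bd(\nabla A)$.
\item {\rm\cite{Ami13}} The functor $X\mapsto Xe$ induces an equivalence $\qgr A\simeq\qgr R$.
\item {\rm\cite{Orl09,BS15}} There is a semiorthogonal decomposition
\[
\bd(\qgr R)=\langle R,\dots,R(\ell-1),\sing(R)\rangle .
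\]
\end{enumerate}
\end{theorem}

It follows, as in \cite[Section 3]{Thi20}, that
\begin{equation}\label{eq:model}
\sing(R)\simeq\bd(\nabla A)/\thick(\tilde e\nabla A)\simeq\TT ,
\end{equation}
where $\TT$ is the category attached to $(\Lambda,f)=(\nabla A,\tilde e)$. By Lemma~\ref{lem:basic}(c), every tilting object that we construct identifies $\sing(R)$ with the derived category of an algebra of finite global dimension.

Choose primitive idempotents $e_i$ representing the simple $A_0$-modules $X_i$, each lying in $eAe$ or in $(1-e)A(1-e)$, and in the former whenever possible. The vertices of $\nabla A$ are the pairs $v=(i,n)$ with $0\leq n<\ell$, and we put $\deg v=n$. The degree of a path from $v$ to $w$ is $\deg w-\deg v$. Let $v=(i,n)$, $w=(i',n')$ and $m=n'-n$. Then $\Hom(P_v,P_w)=e_{i'}A_me_i$, and
\begin{align}
\Ext^p_{\nabla A}(S_w,S_v)&\cong\Ext^p_{\Gr A}(X_{i'},X_i(-m)),\label{eq:ext}\\
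\Hom(M_v,M_w[-j])&\cong e_{i'}H^{-j}(K)_m\,e_i\qquad(v,w\in I),\label{eq:cone}
\end{align}
where $K$ is the cone of $Ae\lten_ReA\to A$. Indeed, take the minimal graded projective resolutions of $X_{i'}(n')$ over $A$ and of $e_{i'}Ae(n')$ over $R$. They involve only shifts $\leq n'$. Discarding the summands with negative shift leaves the minimal resolutions of $S_w$ over $\nabla A$ and of $P_w\tilde e$ over $\nabla R$.

\section{A tilting object from a height function}

In this section $(\Lambda,f)$ is any pair as in Section~\ref{sec:frozen}.

\begin{definition}
A \emph{height function} is a map $h\colon I\to\mathbb R$ such that, for $v,w\in I$,
\begin{enumerate}[(H1)]
\item $\Ext^p_\Lambda(S_w,S_v)\neq0$ implies $h(w)-h(v)\leq p$;
\item $\Hom(M_v,M_w[-j])\neq0$ implies $h(w)-h(v)\geq j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:height}
If there is a height function, then $\TT$ has a tilting object.
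\end{theorem}

\begin{proof}
Replacing $h$ by $\lfloor h\rfloor$ preserves (H1) and (H2), so we may assume that $h$ takes integer values. Put $\Delta_v=M_v[-h(v)]$ and $L_v=S_v[-h(v)]$. Then
\begin{align}
\Hom(\Delta_v,L_w[j])&=0\quad\text{unless $v=w$ and $j=0$},\label{eq:1}\\
\Hom(\Delta_v,\Delta_w[j])&=0\quad\text{unless }0\leq j\leq h(w)-h(v),\label{eq:2}\\
\Hom(L_w,L_v[j])&=0\quad\text{unless }j\geq0 .\label{eq:3}
\end{align}
These follow from \eqref{eq:adj}, from (H2) with Lemma~\ref{lem:basic}(b), and from (H1), respectively. Let $\UU=\Filt\{\Delta_v[j]\mid v\in I,\ j\geq0\}$.

We first construct objects $T_n\in\UU$ such that
\[
\thick T_n=\thick\{\Delta_v\mid h(v)\leq n\}
\]
and $\Hom(T_n,\Delta_v[j])=0$ whenever $j>0$ and $h(v)\leq n$. For $n\ll0$ take $T_n=0$. Given $X=T_{n-1}$, let $N=\bigoplus_{h(v)=n}\Delta_v$. By \eqref{eq:2}, we have $\Hom(N,N[j])=0$ for $j\neq0$, and $\Hom(N,\Delta_v[j])=0$ for all $j$ if $h(v)<n$.

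Suppose that $\Hom(X,N[s])\neq0$ for some $s>0$, and take $s$ maximal. Form a triangle
\[
N^m[s-1]\longrightarrow X'\longrightarrow X\longrightarrow N^m[s]
\]
in which the components of the last map are a basis of $\Hom(X,N[s])$. Then $X'\in\UU$ and $\thick(X'\oplus N)=\thick(X\oplus N)$. The long exact sequences give $\Hom(X',N[j])=0$ for $j\geq s$, and $\Hom(X',\Delta_v[j])\cong\Hom(X,\Delta_v[j])$ for $h(v)<n$. Replace $X$ by $X'$. After finitely many such steps $\Hom(X,N[j])=0$ for all $j>0$, and we put $T_n=X\oplus N$.

Let $T=T_n$ with $n\gg0$. Then $T\in\UU$ and $\Hom(T,\UU[1])=0$, so $\Hom(T,T[j])=0$ for $j>0$. Also $\thick T=\TT$ by Lemma~\ref{lem:basic}(a).

It remains to treat negative shifts. By Lemma~\ref{lem:basic}(a) and \eqref{eq:3}, every $L_w$ lies in $\UU$. Hence $\Hom(T,L_w[j])=0$ for $j>0$. The same vanishing holds for $j<0$, by \eqref{eq:1} and $T\in\UU$. Applying Lemma~\ref{lem:basic}(a) to $T$ now gives $T\in\Filt\{\Delta_v\mid v\in I\}$. By \eqref{eq:2}, $\Hom(T,T[j])=0$ for $j<0$.
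\end{proof}

Condition (H2) refers to morphisms in the quotient category. It can be verified inside $\Lambda$ in two ways.

\begin{proposition}\label{prop:H2}
Each of the following conditions on $h\colon I\to\mathbb R$ implies {\rm(H2)}.
\begin{enumerate}[(a)]
\item If $u,v\in I$ and $\Ext^p_\Lambda(S_u,S_v)\neq0$, then $h(u)-h(v)\geq p-1$.
\item The function $h$ extends to all vertices in such a way that $v\to w$ implies $h(w)\geq h(v)$, and implies $h(w)\geq h(v)+1$ if $w$ is frozen.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (b) is immediate from Lemma~\ref{lem:basic}(b).

For (a), fix $w\in I$. Call a composition factor $S_u$ of $H^{-i}(M_w)$ \emph{good} if $h(w)-h(u)\geq i$. By \eqref{eq:adj} we must show that all factors are good. Suppose not, and let $j\geq0$ be minimal such that $H^{-j}(M_w)$ has a factor which is not good.

Choose a submodule $N\subset H^{-j}(M_w)$ minimal such that all factors of the quotient are good. Then $N\neq0$, and by minimality a simple quotient $S_v$ of $N$ is not good. Truncating $M_w$ at $N$ gives a triangle $Y\to M_w\to Z\to Y[1]$. Here $Y$ has top cohomology $H^{-j}(Y)=N$, while $Z$ has cohomology in degrees $\geq-j$ and only good factors.

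We have $\Hom(Y,S_v[j])\neq0$. On the other hand $\Hom(M_w,S_v[j])=0$, since $(v,j)\neq(w,0)$. Therefore $\Hom(Z,S_v[j+1])\neq0$. So there is a good factor $S_u$ of some $H^{-i}(Z)$, with $i\leq j$, such that $\Ext^{j+1-i}(S_u,S_v)\neq0$. Then
\[
h(w)-h(v)=\bigl(h(w)-h(u)\bigr)+\bigl(h(u)-h(v)\bigr)\geq i+(j-i)=j,
\]
which contradicts the choice of $S_v$.
\end{proof}

\begin{remark}
If no path between non-frozen vertices meets a frozen vertex, then $h=0$ is a height function by Lemma~\ref{lem:basic}(b). This is the situation of \cite[Theorem 4.1]{AIR15} and \cite[Theorem A]{Thi20}, for arbitrary $eA_0e$.
\end{remark}

\section{Height functions on Beilinson algebras}

We return to Setting~\ref{setting} and use the equivalence \eqref{eq:model}.

\begin{proof}[Proof of Theorem A]
The upper bound is (H1), and the lower bound gives (H2) by Proposition~\ref{prop:H2}(a). Apply Theorem~\ref{thm:height}.
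\end{proof}

\begin{corollary}\label{cor:A}
The category $\sing(eAe)$ has a tilting object in each of the following cases.
\begin{enumerate}[(a)]
\item $d=2$.
\item $\nabla A$ is levelled Koszul. In this case
\[
\sing(eAe)\simeq\bd\bigl((1-\tilde e)(\nabla A)^!(1-\tilde e)\bigr).
\]
\item $A=S\#G$, where $S$ is a connected $N$-Koszul algebra and $G$ is a finite group of graded automorphisms of order invertible in $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) We have $\gldim\nabla A\leq1$, so $h=0$ works.

(b) Let $s$ be the level function. By \cite[Lemma 3.1]{Hil95}, $\Ext^p(S_w,S_v)\neq0$ forces $p=s(w)-s(v)$, so $h=s$ works. In fact $\bigoplus_{v\in I}S_v[-s(v)]$ is then itself tilting. Its endomorphism algebra is the Yoneda algebra of the non-frozen simples, which is Morita equivalent to $(1-\tilde e)(\nabla A)^!(1-\tilde e)$.

(c) By the definition of an $N$-Koszul algebra, the $p$-th term of the minimal resolution of $k$ over $S$ is generated in degree $Np/2$ for even $p$, and in degree $N(p-1)/2+1$ for odd $p$. The same then holds for the simple $A$-modules. Put $h(v)=2\deg v/N$. By \eqref{eq:ext}, the differences $h(w)-h(v)$ that occur are $p$ and $p-1+2/N$.
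\end{proof}

Part (b) is the main theorem of \cite{Thi20} without the hypothesis $eA_0e=k$. Part (c) applies, for example, to the cubic AS-regular algebras of dimension three, which are not covered by \cite{MU16}.

\begin{proof}[Proof of Theorem B]
(1) Put $h(v)=\deg v/b$ for non-frozen $v$, and $h(v)=(\deg v+\beta)/b$ for frozen $v$. Consider a step $v\to w$ of degree $n$.
\begin{itemize}
\item If neither vertex is frozen, then $h(w)-h(v)=n/b\geq0$.
\item If only $v$ is frozen, then $n\geq\beta$, so $h(w)-h(v)\geq0$.
\item If only $w$ is frozen, then $n\geq\alpha$, so $h(w)-h(v)\geq1$.
\item If both are frozen, then $n\neq0$ as $eA_0e$ is semisimple. So $n\geq b$ and $h(w)-h(v)\geq1$.
\end{itemize}
Thus (H2) holds by Proposition~\ref{prop:H2}(b). Condition (H1) follows from \eqref{eq:ext} and the hypothesis on $\Ext$.

(2) We first change the tilting object of $\bd(\Lambda)$, where $\Lambda=\nabla A$, by a higher APR tilt in the spirit of \cite{IO11}. Let $F_1$ be the set of frozen vertices of degree $<\ell/2$, and $F_2$ the set of the other frozen vertices. By hypothesis, no path of positive length joins two vertices of $F_1$, or two vertices of $F_2$.

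Let $W$ be the set of vertices from which there is a path of positive length to $F_1$. It is closed under predecessors and contains no frozen vertex. Put
\[
P'=\bigoplus_{v\in W}P_v,\qquad P''=\bigoplus_{v\notin W}P_v,\qquad Q=\Se^{-1}P'[d-1].
\]
We claim that $P''\oplus Q$ is tilting. Since $\Hom(P'',P')=0$, Serre duality gives $\Hom(Q,P''[j])=0$ for all $j$. By Theorem~\ref{thm:known}(a), $Q$ is a module, so $\Hom(P'',Q[j])=0$ for $j\neq0$. Also $\Hom(Q,Q[j])\cong\Hom(P',P'[j])$. Finally, $\thick P''$ is admissible with right orthogonal $\thick P'$. Its left orthogonal is therefore $\thick Q$, and $P''\oplus Q$ generates.

Let $\Lambda'=\End(P''\oplus Q)$. The frozen projectives are summands of $P''$, so they define an idempotent $f'\in\Lambda'$. The pair $(\Lambda',f')$ is as in Section~\ref{sec:frozen}, and it has the same quotient category $\TT$.

As $\Hom(Q,P'')=0$, every path of $\Lambda'$ ending at a frozen vertex is a path of $\Lambda$ avoiding $W$. Hence no step of $\Lambda'$ ends in $F_1$, and no path of positive length joins two vertices of $F_2$. Put $h=1$ on $F_2$ and on all vertices reachable from $F_2$, and $h=0$ elsewhere. Then Proposition~\ref{prop:H2}(b) applies. Condition (H1) is automatic, since $h$ takes values in $\{0,1\}$.

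In both cases we conclude by Theorem~\ref{thm:height}.
\end{proof}

\begin{corollary}\label{cor:B}
The category $\sing(eAe)$ has a tilting object in each of the following cases.
\begin{enumerate}[(a)]
\item $A$ is a quiver algebra which is Koszul for the path-length grading, its arrows have degrees $0$ and $1$, the algebra $eA_0e$ is semisimple, and $eA_0(1-e)=0$ or $(1-e)A_0e=0$.
\item $A_0$ is semisimple, $eA_0(1-e)=0$, $eA_1e=0$ and $\ell\leq d+1$.
\item $\ell\leq2$, $eA_0e=k$, and no oriented cycle in the quiver of $A_0$ passes through $e$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The $p$-th term of the minimal resolution of a simple module is generated in path length $p$, hence in degrees $\leq p$. Use Theorem~B(1) with $b=1$.

(b) The dual of the minimal resolution of a simple module is, up to shifts, the minimal resolution of a simple left module. As $A_0$ is semisimple, the $(d-p)$-th term of the latter is generated in degrees $\geq d-p$. So the $p$-th term of the former is generated in degrees $n\leq\ell-d+p\leq p+1$. This is at most $2p$ for $p\geq1$. Semisimplicity also gives $(1-e)A_0e=0$. Use Theorem~B(1) with $\alpha=\beta=1$.

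(c) This is a case of Theorem~B(2).
\end{proof}

\section{Quotient singularities}\label{sec:quot}

In this section $k$ has characteristic zero and $d\geq2$. Let $V$ be a graded vector space with basis $x_1,\dots,x_d$ of degrees $0<a_1\leq\dots\leq a_d$. Let $G\subset SL(V)$ be a non-trivial finite group preserving the grading and acting freely on $V\setminus\{0\}$. Put
\[
S=\Sym V,\qquad A=S\#G,\qquad e=\frac1{|G|}\sum_{g\in G}g,\qquad R=S^G\cong eAe .
\]
It is well known that $(A,e)$ satisfies Setting~\ref{setting} with $\ell=\sum a_i$; see \cite{IT13,AIR15}. For irreducible representations $X,Y$ of $G$, the Koszul complex gives
\begin{equation}\label{eq:koszul}
\Ext^p_{\Gr A}(X,Y(-n))\cong\Hom_G\bigl(X\otimes({\textstyle\bigwedge^p}V)_n,\,Y\bigr).
\end{equation}
In particular, this vanishes for $n>pa_d$. The complex $K$ of \eqref{eq:cone} is the cone of the map $S\lten_RS\to A$ given by $s\otimes s'\mapsto ses'$.

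\begin{lemma}\label{lem:tor}
For $j\geq0$, the space $H^{-j}(K)$ is concentrated in degrees $\geq j(a_1+a_2)$.
\end{lemma}

\begin{proof}
We may assume $j\geq1$. The complex $K$ carries a second grading $\tau$, by polynomial degree. Write $S=R\oplus S'$, where $S'$ is the sum of the non-trivial isotypic components. Since $eK$ and $Ke$ are acyclic, $H^{-j}(K)$ is computed by $(1-e)K(1-e)$. Using the normalised bar resolution, it is a subquotient of
\[
S'\otimes_k(R_{>0})^{\otimes(j-1)}\otimes_kS'.
\]
We have $\tau\geq1$ on $S'$, and $\tau\geq2$ on $R_{>0}$ because $V^G=0$. Hence $\tau\geq2j$ on $H^{-j}(K)$. This proves the lemma if $a_1=a_2$.

Assume $a_1<a_2$. Then $kx_1$ and the span of $x_2,\dots,x_d$ are $G$-stable, and $G$ acts faithfully on $kx_1$. So $K$ has a third grading $\delta$, by polynomial degree in $x_2,\dots,x_d$. We denote its components by superscripts. Thus $S^0=k[x_1]$ and $R^0=k[x_1^{|G|}]=:P$.

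The rings $R$ and $S$ are free over $P$, so we may compute $K$ by the normalised bar resolution relative to $P$. Its term in degree $-j$ is
\[
S\otimes_P\bar R^{\otimes_P(j-1)}\otimes_PS,\qquad \bar R=\bigoplus_{i\geq1}R^i .
\]
On this term $\delta\geq j-1$, and the component with $\delta=j-1$ is
\[
S^0\otimes_P(R^1)^{\otimes_P(j-1)}\otimes_PS^0 .
\]
We claim that the differential is injective on this component.

The $P$-basis $1,x_1,\dots,x_1^{|G|-1}$ of $S^0$ consists of eigenvectors for distinct characters of $G$. Hence the multiplication maps $S^0\otimes_PS^0\to A$ and $S^0\otimes_PR^1\to S^1$ are injective. The first map is the differential for $j=1$. For $j\geq2$, compose the differential with the projection onto $S^1\otimes_P(R^1)^{\otimes_P(j-2)}\otimes_PS^0$. The result is the second map tensored with a free $P$-module. This proves the claim.

Therefore $\delta\geq j$ on $H^{-j}(K)$. A non-zero class which is homogeneous for all three gradings has degree at least
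\[
a_1\tau+(a_2-a_1)\delta\geq 2ja_1+j(a_2-a_1)=j(a_1+a_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose first that $a_d\leq a_1+a_2$, and put $h(v)=\deg v/(a_1+a_2)$. Then (H1) follows from \eqref{eq:ext} and \eqref{eq:koszul}, and (H2) follows from \eqref{eq:cone} and Lemma~\ref{lem:tor}.

Suppose now that $a_d\leq r$, and let $\zeta$ be a primitive $r$-th root of unity. The automorphism $g\colon x_i\mapsto\zeta^{a_i}x_i$ fixes $R$, so it belongs to $G$ by Galois theory. It is central in $G$, so $ge_i=\chi_ie_i$ for some $r$-th root of unity $\chi_i$. Since $ga=\zeta^nag$ for $a\in A_n$, we have $\chi_{i'}=\zeta^n\chi_i$ whenever $e_{i'}A_ne_i\neq0$.

For $v=(i,n)$ define $\kappa(v)\in\{0,\dots,r-1\}$ by $\zeta^{\kappa(v)}=\zeta^n\chi_i^{-1}$. Then $\kappa$ is constant along paths, and $\kappa(v)\equiv\deg v\pmod r$ if $v$ is frozen. Put
\[
h(v)=\left\lfloor\frac{\deg v-\kappa(v)}{r}\right\rfloor .
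\]
Every step $v\to w$ has positive degree, so Proposition~\ref{prop:H2}(b) applies. If $\Ext^p(S_w,S_v)\neq0$, then there is a path from $v$ to $w$, and its degree is at most $pa_d\leq pr$. This gives (H1).

In both cases Theorem~\ref{thm:height} finishes the proof.
\end{proof}

If a ring is concentrated in degrees divisible by $n$, its graded singularity category is a direct sum of $n$ copies of the one for the rescaled grading. So rescaling does not affect the existence of a tilting object.

\begin{example}
Let $G$ be cyclic of order $n$, acting diagonally. Give the arrows of its McKay quiver degrees $0$ and $1$, so that the commutativity relations are homogeneous and $R_0=k$. The cycle $x_i^n$ then has a degree $b_i$ with $1\leq b_i\leq n$, and an invariant monomial $\prod x_i^{u_i}$ has degree $\sum u_ib_i/n$. After rescaling, this is the grading with weights $b_i$, and for it $n$ divides $r$. By Theorem~C there is a tilting object.

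In particular, let $0<b_i<n$ be coprime to $n$ with $\sum b_i=n\ell$. The $n$-th Veronese subring of the polynomial ring with weights $b_i$ then has Gorenstein parameter $\ell$, and its graded singularity category has a tilting object. The case $\ell=1$ goes back to \cite{Ued08,AIR15}.
\end{example}

\section{An obstruction}

\begin{proof}[Proof of Theorem D(1)]
We use two facts from \cite{Buc87}. First, $\sing(R)$ is the stable category of graded Cohen--Macaulay modules. Second, $\Hom_{\sing(R)}(X,Y[i])=\Ext^i_{\Gr R}(X,Y)$ for finitely generated modules $X,Y$ and $i>d$.

Represent the tilting object by a Cohen--Macaulay module $T$ with minimal complete resolution $F_\bullet$. Let $\Omega^jT$ be the cokernel of $F_{j+1}\to F_j$, so that $\Omega^jT\cong T[-j]$. Let $\beta_{i,n}$ be the number of generators of $F_i$ in degree $n$. We claim that, in $\sing(R)$,
\begin{align}
\dim\Hom(T,k(-n)[i])&=\beta_{i,n},\label{eq:b1}\\
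\dim\Hom(k(-n),T[i])&=\beta_{d-1-i,\,n+\ell}.\label{eq:b2}
\end{align}
The first formula follows from minimality.

For the second, consider the sequences $0\to\Omega^jT\to F_{j-1}\to\Omega^{j-1}T\to0$. Dimension shifting gives $\uExt^p(k,\Omega^jT)=0$ for $p<d$ and all $j$. So $\uExt^d(k,\Omega^jT)$ embeds in $\uExt^d(k,F_{j-1})$, as the kernel of the map to $\uExt^d(k,F_{j-2})$. All maps in the complex $\uExt^d(k,F_\bullet)$ vanish, because $F_\bullet$ is minimal and $\uExt^d(k,R)=k(\ell)$. Hence
\[
\uExt^{d+1}(k,\Omega^{j+1}T)\cong\uExt^d(k,\Omega^jT)\cong\uExt^d(k,F_{j-1})\cong(F_{j-1}\otimes_Rk)(\ell).
\]
Taking $j=d-i$ gives \eqref{eq:b2}.

Identify $\sing(R)$ with $\kb(\proj\End T)$, and put $t(n)=\sup\{i\mid\beta_{i,n}\neq0\}$. By \eqref{eq:b1}, $t(n)$ is the top degree of the cohomology of the complex corresponding to $k(-n)$. That object is thus a bounded complex of projectives in degrees $\leq t(n)$. Consequently $\Hom(k(-n),T[i])=0$ for $i<-t(n)$. By \eqref{eq:b2} this says that
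\[
t(n+\ell)\leq t(n)+d-1 .
\]
So there is a constant $C_0$ with $t(n)\leq(d-1)n/\ell+C_0$ for all $n\geq0$.

Choose $c$ such that $k$ corresponds to a complex of projectives in degrees $\geq-c$. Then $\Hom(k,k(-n)[i])\neq0$ implies $i\leq t(n)+c$. For $i>d$ this space is dual to $\Tor^R_i(k,k)_n$. The first assertion follows.

Now let $R$ be commutative. It suffices to consider a minimal relation, of degree $\rho$. Tate's acyclic closure of $k$ has a corresponding divided power variable of homological degree $2$ and internal degree $\rho$. By the theorem of Gulliksen and Schoeller, the acyclic closure is the minimal free resolution of $k$ \cite[Section 6.3]{Avr98}. Hence $\Tor^R_{2i}(k,k)_{i\rho}\neq0$ for all $i\geq0$. Letting $i\to\infty$ gives $2\leq(d-1)\rho/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem D(2)]
Choose $t\geq1$ with $t\ell\geq d$, taking $t=1$ if $\ell\geq d$. Let $S=k[x_1,\dots,x_d]$ with
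\[
\deg x_1=\dots=\deg x_{d-1}=1,\qquad \deg x_d=d(t\ell-1)+1 .
\]
The weights sum to $dt\ell$. So the Veronese subring $R'=\bigoplus_nS_{dn}$, with $S_{dn}$ in degree $n$, is Gorenstein of dimension $d$ and parameter $t\ell$. It has the relation
\[
(x_1^d)(x_1^{d-2}x_2^2)=(x_1^{d-1}x_2)^2
\]
of degree $2$. Since $2(d-1)<2t\ell$, part (1) shows that $\sing(R')$ has no tilting object.

For a graded ring $B$, let $B^{[m]}$ be the quasi-Veronese algebra, with components $(B^{[m]})_n=(B_{mn+j-i})_{0\leq i,j<m}$. There is an equivalence $\Gr B^{[m]}\simeq\Gr B$ under which the shift $(1)$ becomes $(m)$. In particular, the two graded singularity categories agree.

Suppose that $B$ is commutative, connected and Gorenstein of dimension $d$ and parameter $m\ell$. For a finite-dimensional graded module $X$, local duality gives $\uExt^d_B(X,B)\cong(DX)(m\ell)$, and the other $\uExt^p_B(X,B)$ vanish. It follows that $B^{[m]}$ is $d$-AS-Gorenstein of parameter $\ell$. Its degree zero part is triangular with diagonal entries $k$, and it is AS-regular if $B$ is regular.

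Let $A=S^{[dt]}$, and let $e$ be the sum of the diagonal matrix units whose index is divisible by $d$. Then $eAe=(R')^{[t]}$. All weights are congruent to $1$ modulo $d$, so every path of length at least $d-1$ in the variables meets a vertex of $e$. Thus $A/AeA$ is finite-dimensional. So $(A,e)$ satisfies Setting~\ref{setting}, and $\sing(eAe)\simeq\sing(R')$ has no tilting object.

If $t=1$, then $eA_0e=k$ and $(1-e)A_0e=0$. Moreover $\nabla A\cong\nabla S$. This algebra is Koszul for the path-length grading, because its simple modules are resolved by truncated Koszul complexes.
\end{proof}

\begin{remark}
Together with Corollary~\ref{cor:A}(a), this shows that the numbers $d$ and $\ell$ alone guarantee a tilting object in Setting~\ref{setting} exactly when $d=2$. For $d=3$, if one also assumes that $eA_0e=k$ and that the quiver of $A_0$ is acyclic, they do so exactly when $\ell\leq2$, by Corollary~\ref{cor:B}(c). The example with $d=\ell=3$ also shows that the condition on $\Ext$ in Theorem~B(1) cannot be omitted. There it only excludes arrows of degree $2$.
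\end{remark}

The next example shows that it is not enough for $\nabla A$ to be levelled.

\begin{example}
Let $k$ have characteristic zero. Let $\mathfrak f$ be the graded Lie algebra with basis $u,v_1,\dots,v_5$, where $\deg u=1$ and $\deg v_i=i$, whose non-zero brackets are $[u,v_i]=v_{i+1}$ for $i\leq4$. Put $S=U(\mathfrak f)[x,y]$ with $\deg x=\deg y=1$. This algebra is noetherian and generated in degree one. By the Chevalley--Eilenberg resolution it is AS-regular with $d=8$ and $\ell=18$.

Let $G=\{\pm1\}$ act by the parity of the degree. Put $A=S\#G$, and let $e$ be the averaging idempotent. As $\ell$ is even, the homological determinant is trivial, so $R=S^G$ is AS-Gorenstein with the same $d$ and $\ell$ \cite{JZ00}. We have $A/AeA=k$ and $eA_0e=k$, and $\nabla A$ is levelled by the degree.

The quadric cone $k[x^2,xy,y^2]$ is a graded algebra retract of $R$. Hence $\Tor_i^R(k,k)_{2i}\neq0$ for all $i$. Since $2(d-1)=14<18$, Theorem~D(1) shows that $\sing(R)$ has no tilting object.
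\end{example}

We end with families for which the Question has a complete answer.

\begin{corollary}\label{cor:iff}
Keep the notation of Section~\ref{sec:quot}.
\begin{enumerate}[(a)]
\item Let $G=\{\pm1\}$, with $d\geq4$ even. Assume that $d=4$ or that $a_3=a_d$. Then $\sing(S^G)$ has a tilting object if and only if
\[
a_{d-1}+a_d\leq2(a_1+a_2).
\]
\item Let $d=3$, and let $G$ be the scalar group of order $3$. Then $\sing(S^G)$ has a tilting object if and only if $a_3\leq3a_1+a_2$.
\item Let $G=\frac1n(1,1,n-2)$, with $n\geq3$ odd, and take the weights $(1,1,c)$. Then $\sing(S^G)$ has a tilting object if and only if $c\leq2n-2$.
\item For a fixed $G$, the category $\sing(S^G)$ has a tilting object for every $G$-invariant positive grading of $V$ if and only if $d=2$ or $V$ is irreducible.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:koszul}, $\Ext^p$ between non-frozen simples vanishes for odd $p$. For even $p$ it lies in degrees at most $p(a_{d-1}+a_d)/2$. If the inequality holds, then $h(v)=\deg v/(a_1+a_2)$ satisfies (H1), and it satisfies (H2) by Lemma~\ref{lem:tor}.

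Conversely, apply Theorem~D(1) to the relation $(x_1^2)(x_2^2)=(x_1x_2)^2$. It gives $a_3+\dots+a_d\leq(d-2)(a_1+a_2)$. Under either assumption this is the stated inequality.

(b) The relation $(x_1^3)(x_1x_2^2)=(x_1^2x_2)^2$ gives the necessary condition $4a_1+2a_2\geq\ell$, that is, $a_3\leq3a_1+a_2$.

Assume this condition. Label the two non-trivial characters by $\varepsilon\in\{0,1\}$ in such a way that, for $v,w\in I$, a non-zero $\Ext^1(S_w,S_v)$ forces $\varepsilon(w)-\varepsilon(v)=1$. A non-zero $\Ext^2(S_w,S_v)$ then forces $\varepsilon(w)-\varepsilon(v)=-1$, and $\Ext^3$ vanishes over $\nabla A$. Put
\[
h(v)=\frac{\deg v-a_1\varepsilon(v)}{2a_1+a_2}.
\]
For $p=1$, the differences of $h$ are $(a_i-a_1)/(2a_1+a_2)$, which lie in $[0,1]$. For $p=2$, they are $(a_i+a_j+a_1)/(2a_1+a_2)$ with $i<j$, which lie in $[1,2]$. So Theorem~A applies.

(c) Here $\ell=c+2$. The relation $(x_1^n)(x_1^{n-2}x_2^2)=(x_1^{n-1}x_2)^2$ gives the necessary condition $2n\geq\ell$.

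Assume this condition. A path of positive length between frozen vertices has the degree of a non-constant invariant monomial. If the monomial involves $x_3$, its degree is at least $c+1$. Otherwise its degree is at least $n$. Both numbers are at least $\ell/2$, so Theorem~B(2) applies.

(d) If $d=2$, or if $V$ is irreducible and hence all weights are equal, then Theorem~C applies. Otherwise $V=W\oplus W'$ as a representation, with $\dim W\geq2$ and $W'\neq0$. Give $W$ weight $1$ and $W'$ weight $c$. The group $G$ acts faithfully on $W$ without pseudo-reflections, so $(\Sym W)^G$ is not a polynomial ring. As it is a retract of $S^G$, its minimal generators are among those of $S^G$. So $S^G$ has a relation whose degree does not depend on $c$. For $c\gg0$, Theorem~D(1) excludes a tilting object.
\end{proof}

\end{document}
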